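\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{ex}{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Fac}{Fac}
\DeclareMathOperator{\lead}{lead}
\newcommand{\Ser}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}

\begin{document}
\sloppy

\title{Languages of Subexponential Growth Described by GF(2)-grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Makarov found an algebraic condition satisfied by every bounded language that has a GF(2)-grammar. We replace the assumption of boundedness in his theorem by the assumption that the language has $2^{o(n)}$ strings of length $n$, which cannot be weakened further. To this end, we prove that every language described by a GF(2)-grammar is either bounded or of exponential growth. The same dichotomy holds for the support of any algebraic series in noncommuting variables, over any field.
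\end{abstract}

\section{Introduction}

A GF(2)-grammar, as defined by Bakinova et al.~\cite{gf2}, is a context-free grammar that accepts a string when the number of its parse trees is odd. Every unambiguous grammar is a GF(2)-grammar for the same language. Some languages that are not context-free, such as $\{a^{2^n}\mid n\ge0\}$, have GF(2)-grammars as well~\cite{gf2,expressive}.

Parse trees can cancel, so the usual pumping arguments do not apply to these grammars. The main substitute is a theorem of Makarov~\cite{makarov}, quoted below as Theorem~\ref{makarov}. It restricts the generating series of a language that is \emph{bounded}, that is, contained in $w_1^*\cdots w_k^*$ for some strings $w_i$. Makarov and Movsin~\cite{movsin} sharpened its conclusion, and Koechlin~\cite{koechlin} gave related criteria for unambiguous grammars. These criteria all assume boundedness. They say nothing about an infinite language that meets every bounded language in a finite set.

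Our main result, Theorem~\ref{main}, states that \emph{the support of an algebraic series over any field is either bounded or of exponential growth}. Therefore Makarov's theorem holds for all languages of subexponential growth (Theorem~\ref{extended}). In particular, no GF(2)-grammar describes a language of intermediate growth.

For ordinary context-free languages, the gap between polynomial and exponential growth is due to Trofimov~\cite{trofimov}, Incitti~\cite{incitti}, and Bridson and Gilman~\cite{bridson}. There one can obtain many strings by combining two different pumps. Over a field, these strings might all cancel, so a different argument is needed.

We start from the linear system at the heart of Makarov's proof, but keep one of its two sides noncommutative. This lets us assign a nonnegative \emph{height} to each quotient of the series. Reading a letter raises the height by at most a constant. Reading a long string that has no essential alternative lowers it in proportion to the length. Hence alternatives must be frequent, and the growth is exponential.

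\section{Basics}

A language $L\subseteq\Sigma^*$ over a finite alphabet has \emph{exponential growth} if $\limsup_n|L\cap\Sigma^n|^{1/n}>1$, and is \emph{subexponential} otherwise. The set of factors of its strings is denoted by $\Fac(L)$.

Fix a field $F$, and let $\Ser=F\langle\!\langle\Sigma\rangle\!\rangle$ be the algebra of series $g=\sum_w g(w)w$ in noncommuting letters. The support $\supp g$ consists of the strings with $g(w)\ne0$. The \emph{left quotient} by $u$ is $\partial_ug=\sum_v g(uv)v$, and right quotients are defined symmetrically. A \emph{grammar over $F$} is a system
\begin{equation}\label{grammar}
Y_i=\sum_{x\in\Sigma}\alpha_{ix}x+\sum_{j,k}\beta_{ijk}Y_jY_k\qquad(1\le i\le\nu)
\end{equation}
with coefficients in $F$. It has a unique solution with zero constant terms, also denoted by $Y_i$. A series is \emph{algebraic} if, up to its constant term, it equals $Y_1$ for some grammar. Algebraic series are closed under ring operations, quotients, linear substitutions of letters and deterministic letter-to-letter transductions~\cite{salomaa}. By the Chomsky normal form theorem~\cite{gf2}, the languages described by GF(2)-grammars are the supports of algebraic series over $\mathbb F_2$.

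Let $R_{a_1,\dots,a_k}$ be the set of fractions $\bigl(\sum_{s}A_{s,1}\cdots A_{s,k}\bigr)/\prod_{i<j}p_{ij}$ in commuting variables, where the sum is finite, each $A_{s,i}\in\mathbb F_2[[a_i]]$ is algebraic over $\mathbb F_2(a_i)$, and $0\ne p_{ij}\in\mathbb F_2[a_i,a_j]$.

\begin{oldtheorem}[Makarov~\cite{makarov}]\label{makarov}
If the strings $w_i$ are nonempty and $L\subseteq w_1^*\cdots w_k^*$ is described by a GF(2)-grammar, then
\begin{equation}\label{condition}
\sum_{w_1^{n_1}\cdots w_k^{n_k}\in L}a_1^{n_1}\cdots a_k^{n_k}\ \in\ R_{a_1,\dots,a_k}.
\end{equation}
\end{oldtheorem}

We use two division rings that contain $\Ser$ and have $F$ in their centres. Fix a letter $a$. Order the free group on $\Sigma$ first by the sum of all exponents, then by the sum of the exponents of the letters other than $a$, and finally by any total order invariant under multiplication on both sides. Such an order exists on every free group. The resulting order is invariant too, and it well-orders $\Sigma^*$.

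\begin{oldtheorem}[Malcev, Neumann~\cite{neumann}]
The formal $F$-linear combinations of group elements with well-ordered support form a division ring $\M_F$. The least element $\lead(g)$ of the support satisfies $\lead(gh)=\lead(g)\lead(h)$.
\end{oldtheorem}

We put $\lead(0)=+\infty$.

\begin{oldtheorem}[{Cohn~\cite[Sections 2.9 and 7.5]{cohn}}]\label{cohn}
The algebra $\Ser$ embeds in a division ring $\U$ with the following property. An $n\times n$ matrix over $\Ser$ that is not invertible over $\U$ is the product of an $n\times(n-1)$ matrix and an $(n-1)\times n$ matrix over $\Ser$.
\end{oldtheorem}

Boundedness can be recognized locally. A \emph{$P$-break} is a string of length $2P$ that has no period $\le P$.

\begin{lm}\label{breaks}
\begin{enumerate}
\item[(a)] Two strings of length $2P$ that are not $P$-breaks and share their first $2P-1$ letters are equal. Hence a string of length at least $2P$ containing no $P$-break has a period $\le P$.
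\item[(b)] A language is bounded if and only if, for some $P$, the number of occurrences of $P$-breaks in its strings is bounded.
\end{enumerate}
\end{lm}
\begin{proof}
Sequences with periods $p$ and $p'$ that agree in $p+p'-1$ consecutive places are equal~\cite{finewilf}. This gives (a). In a string from $w_1^*\cdots w_k^*$ with all $|w_i|\le P$, every break crosses a border between two of the $k$ powers, so there are at most $2Pk$ breaks. Conversely, the strings without breaks form a bounded language by (a). Deleting the last letters of $m$ breaks cuts a string into $m+1$ such strings, and bounded languages are closed under concatenation and finite unions.
\end{proof}

\section{Linear Equations over Noncommutative Series}

The \emph{rational closure} of a subset of $\Ser$ is the least subalgebra that contains this subset, the letters, and the inverses of all its own elements with nonzero constant term. A subalgebra is \emph{closed} if it equals its rational closure and is closed under left and right quotients. For a letter $x$,
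\begin{equation}\label{product}
\partial_x(gh)=(\partial_xg)h+g(\varepsilon)\partial_xh,\qquad
\partial_x(g^{-1})=-g(\varepsilon)^{-1}(\partial_xg)g^{-1}.
\end{equation}
So a rational closure is closed as soon as it contains the quotients of its generators. By Gaussian elimination, a square matrix over a rational closure is invertible over it whenever its constant term is invertible.

Besides $\Ser$, we need two closed algebras. The first is $\I$, the rational closure of all series with bounded support. The second is $\B$, the rational closure of the $Y_i$ from a given grammar. To see that $\B$ is closed, let $Y$ be the row $(Y_i)$ and put $(M_2)_{ji}=\sum_k\beta_{ijk}Y_k$. Then
\begin{equation}\label{quotient}
\partial_xY=(\alpha_{ix})_i\,(I-M_2)^{-1},
\end{equation}
and a symmetric formula holds for right quotients.

The next two lemmata are forms of Cohn's inverse weak algorithm and of the inertia theorem of Bergman and Cohn; see~\cite[Section 2.9]{cohn}. We prove the exact versions that we use.

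Given elements $\omega_1,\dots,\omega_r$ of the free group, order the \emph{monomials} $e_iu$ of the column space $\Ser^r$ by $\omega_iu$, breaking ties by $i$. The \emph{degree} of $e_iu$ is the exponent sum of $\omega_iu$. When the $\omega_i$ are not specified, they equal $1$.

\begin{lm}\label{division}
Let $Q$ be an $r\times N$ matrix over a closed algebra $\J$. There are a number $k\le N$, matrices $T$ and $T'$ over $\J$ of sizes $N\times k$ and $k\times N$, and an $F$-linear map $\pi\colon\Ser^r\to\Ser^k$ such that:
\begin{enumerate}
\item[(a)] $Q=QTT'$, and $\pi(QT\gamma)=\gamma$ for all $\gamma\in\Ser^k$;
\item[(b)] each entry of $\pi(y)$ is a fixed finite $F$-linear combination of quotients $\partial_uy_i$;
\item[(c)] the \emph{remainder} $y-QT\pi(y)$ has no monomial smaller than the least monomial of $y$.
\end{enumerate}
\end{lm}
\begin{proof}
Call a monomial \emph{reducible} if it is the least monomial of an element of $Q\J^N$. Let $m_1<m_2<\cdots$ be the reducible monomials that have no proper reducible prefix. The reducible monomials are exactly the products $m_js$ with $s\in\Sigma^*$, and these products are distinct. Choose $\Lambda_j\in Q\J^N$ with least monomial $m_j$, taken with coefficient $1$.

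By repeatedly cancelling the least reducible monomial, write any $y\in\Ser^r$ as a convergent sum
\begin{equation}\label{divide}
y=\sum_j\Lambda_j\gamma_j+y',
\end{equation}
where $y'$ has no reducible monomials. This representation is unique, because the nonzero $\Lambda_j\gamma_j$ have distinct reducible least monomials. The process creates no monomial below the least one of $y$. If $y\in Q\J^N$, all intermediate remainders stay in $Q\J^N$, so $y'=0$. For such $y$, the vectors $(\gamma_j(\varepsilon))_j$ lie in the span of the $N$ vectors given by the columns of $Q$. They include all unit vectors, so the number $k$ of the $m_j$ is at most $N$.

Let us show that $y\in\J^r$ implies $\gamma_j\in\J$. Let $m$ be the largest degree of the $m_j$. Write $\gamma_j=p_j+\sum_s s\gamma_{js}$, where $p_j$ is a polynomial and $s$ ranges over the strings with $\deg(m_js)=m$. Let $\Lambda'$ have the columns $\Lambda_js$. Let $\Pi y$ list the series $\partial_uy_i$ over all reducible $e_iu$ of degree $m$. Since $\Lambda'$ has no monomials of smaller degree and $\Pi y'=0$,
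\[
\Pi\Bigl(y-\sum_j\Lambda_jp_j\Bigr)=(\Pi\Lambda')\,(\gamma_{js})_{j,s}.
\]
The matrix $\Pi\Lambda'$ has entries in $\J$ and a unitriangular constant term. Hence $\gamma_{js}\in\J$.

We may therefore replace $\Lambda_j$ by $m_j+(\Lambda_j-m_j)'$, which is still in $Q\J^N$. Now $m_j$ is the only reducible monomial of $\Lambda_j$. Define $\pi(y)=(\gamma_j)$ by~\eqref{divide} with these new columns. If $m_j=e_iu$, applying $\partial_u$ to the $i$-th entry of~\eqref{divide} gives
\[
\partial_uy_i=\gamma_j+\sum_{j'<j}\ \sum_{u=u's,\ s\ne\varepsilon}(\Lambda_{j'})_i(u')\,\partial_s\gamma_{j'}.
\]
This proves (b) by induction on $j$. Finally, choose $T$ so that $QT$ has the columns $\Lambda_j$, and obtain $T'$ by applying $\pi$ to the columns of $Q$.
\end{proof}

The remainder of every vector in $Q\Ser^N$ is zero. Also, if $Qx=y$, then $T\pi(y)=TT'x$ is another solution. In particular, \emph{a linear system over $\J$ that is solvable over $\Ser$ is solvable over $\J$}. Reversing all strings gives mirror versions of these statements, with rows and right quotients.

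\begin{lm}\label{inertia}
Let $\J$ be a closed algebra.
\begin{enumerate}
\item[(a)] The division subring of $\U$ generated by $\J$ meets $\Ser$ exactly in $\J$.
\item[(b)] For any $r\times N$ matrix $Q$ over $\Ser$, the right $\J$-module $Q\Ser^N\cap\J^r$ is finitely generated.
\end{enumerate}
\end{lm}
\begin{proof}
(a) An element $h$ of that subring has the form $\lambda A^{-1}\mu$, where the row $\lambda$, the square matrix $A$ and the column $\mu$ are over $\J$~\cite[Section 7.1]{cohn}. Suppose that $h\in\Ser$. The matrix $\left(\begin{smallmatrix}A&\mu\\ \lambda&h\end{smallmatrix}\right)$ is singular over $\U$. Theorem~\ref{cohn} gives factorizations over $\Ser$,
\[
A=A_1A_2,\qquad \mu=A_1\mu',\qquad \lambda=\lambda'A_2,\qquad h=\lambda'\mu',
\]
with $A_1$ and $A_2$ square, and hence invertible over $\U$. Apply Lemma~\ref{division} to $A_1$ and the algebra $\Ser$. Then $TT'=I$, both factors are square, and $\pi(A_1x)=T'x$. By part (b) of that lemma, $T'A_2$ and $T'\mu'$ are over $\J$. The row $\lambda'T$ is the unique solution of $X\cdot T'A_2=\lambda$, so it is over $\J$ too. Thus $h=(\lambda'T)(T'\mu')\in\J$.

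(b) By Lemma~\ref{division} for the algebra $\Ser$, the module equals $\Lambda V$ for some matrix $\Lambda$, where $V=\{\gamma\in\J^k\mid\Lambda\gamma\in\J^r\}$. After a change of basis in $\J^k$, we may assume that $e_1,\dots,e_j\in V$ and that they span the constant terms of all vectors in $V$. It suffices to show that a vector $\gamma\in V$ whose first $j$ entries vanish is zero.

Apply the mirror version of Lemma~\ref{division} to the matrix $\gamma$. It gives $\gamma=T'T\gamma$ and $\pi(\eta T\gamma)=\eta$ for all rows $\eta$; in particular, $TT'=I$. The rows of $T'$ and of $\Lambda T'$ are the images under $\pi$ of the entries of $\gamma$ and of $\Lambda\gamma$. So the columns of $T'$ lie in $V$ and begin with $j$ zeros. Hence they have zero constant terms. As $TT'=I$, the matrix $T'$ has no columns, and $\gamma=0$.
\end{proof}

\section{Skipping a Long Prefix}

Fix a grammar and a map $\chi\colon\Sigma\to F$, extended multiplicatively to strings. Let $t$ be a central variable. For $g\in\Ser$ and a nonempty string $z$, put
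\[
\bar g=\sum_u\chi(u)t^{|u|}g(u)\in F[[t]],\qquad
g^z=\sum_u\chi(u)t^{|u|}\partial_{uz}g\in\Ser[[t]].
\]
Informally, $g^z$ skips a prefix, records its length, and then reads $z$. Let $g^z_\varepsilon\in F[[t]]$ be obtained by taking the constant term of each coefficient. Sorting the factorizations of a string by the position of the cut gives
\begin{equation}\label{leibniz}
(gh)^z=g^zh+\bar g\,h^z+\sum_{z=z'z'',\ z',z''\ne\varepsilon}g^{z'}_\varepsilon\,\partial_{z''}h .
\end{equation}
Applied to~\eqref{grammar}, this yields a linear system for the row $Y^z$:
\begin{equation}\label{system}
Y^zM=\lambda_z,\qquad M=I-M_1-M_2,\qquad (M_1)_{ki}=\sum_j\beta_{ijk}\bar Y_j.
\end{equation}
The entries of $\lambda_z$ are $F$-linear combinations of $1$ and the products $(Y_j)^{z'}_\varepsilon\partial_{z''}Y_k$. The matrix $M$ is invertible over $\Ser[[t]]$ and does not depend on $z$. It is the counterpart of the matrix $A+B+I$ in~\cite{makarov}.

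Let $\A\subseteq F((t))$ be the field of Laurent series algebraic over $F(t)$. It contains the $\bar Y_j$, since they solve a polynomial system with an invertible Jacobian. For a finite $E\subset\A$ containing $1$, $t$ and $t^{-1}$, let $E^d$ be the $F$-span of the products of $d$ elements of $E$, with $E^{-1}=0$. A \emph{functional} is a finite $F$-linear combination of the coefficient maps $[t^i]$. We apply functionals to Laurent series over any $F$-algebra.

\begin{lm}\label{orders}
There is an integer $C\ge1$, depending on $E$, such that every nonzero element of $E^d$ has order between $-Cd$ and $Cd$. Hence $\dim E^d\le2Cd+1$ for $d\ge0$. Moreover, if $n>Cd$, some functional $[t^n]+\sum_{i<n}c_i[t^i]$ vanishes on $E^d$.
\end{lm}
\begin{proof}
The field $F(E)$ is a function field in one variable, and the order in $t$ is one of its valuations. Take an effective divisor of degree $C$ that bounds the poles of all elements of $E$. A nonzero element of $E^d$ has at most $Cd$ poles, and as many zeros. Thus the maps $[t^i]$ with $|i|\le Cd$ span the dual of $E^d$.
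\end{proof}

The system~\eqref{system} implies a recurrence whose order does not depend on $z$.

\begin{lm}\label{recurrence}
There is an integer $\rho\ge1$ such that, for every nonempty $z$, there are a finite set $E_z\subset\A$ and a matrix $Q$ over $\B$, with some number $N$ of columns, having the following properties.
\begin{enumerate}
\item[(a)] Let $G=\gamma_0+\sum_iY_i^z\gamma_i$ with $\gamma_i\in\Ser((t))$, and let $\ell$ be a functional. Put
\[
h=\bigl(\ell(t^lG)\bigr)_{0\le l\le\rho},\qquad
y=\bigl(\ell(e\gamma_i)\bigr)_{e\in E_z,\ 0\le i\le\nu}.
\]
Then the column $(h,y)$ lies in $Q\Ser^N$.
\item[(b)] For each $\D\in\{\M_F,\U\}$, there are rows $q=(q_0,\dots,q_\rho)$ and $p$ over $\D$, with $q_0\ne0$, such that $qh=py$ for all $(h,y)\in Q\Ser^N$.
\end{enumerate}
\end{lm}
\begin{proof}
Let $E$ consist of $1$, $t^{\pm1}$ and the entries of $M_1$ and $(I-M_1)^{-1}$. Put $\rho=2C\nu$. Taking constant terms in~\eqref{system} and using induction on $|z|$ shows that $Y^z_\varepsilon$ has entries in $F[E]$. So, for all large $d$, the rows $\lambda_z,t\lambda_z,\dots,t^\rho\lambda_z$ have entries in $\B E^{d+1}$. By Lemma~\ref{orders}, we can choose such a $d$ with $\dim E^{d+1}-\dim E^d\le2C$.

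The left $\D$-space $\D E^d\subset\D((t))$ has dimension $\dim_FE^d$. Right multiplication by $M$ embeds $(\D E^d)^\nu$ in $(\D E^{d+1})^\nu$ with codimension at most $\rho$. Therefore $q(t)\lambda_z=uM$ for a nonzero $q(t)=\sum_{l\le\rho}q_lt^l$ and a row $u$. After division by a power of $t$, we have $q_0\ne0$, and $u$ has entries in $\D E^{d+\rho}$. Now $q(t)Y^z=u$, so
\[
q(t)G=q(t)\gamma_0+\sum_iu_i\gamma_i.
\]
Let $E_z$ be a basis of $E^{d+\rho}$. Applying $\ell$ gives $qh=py$ with a fixed row $p$.

Put $\gamma=(\gamma_i)_{i\ge1}$ and $\xi=M^{-1}\gamma$, so that $G=\gamma_0+\lambda_z\xi$ and $\gamma=M\xi$. Then $(h,y)=Qx$ for a fixed matrix $Q$ over $\B$, where $x$ lists $\ell(e\gamma_0)$ and $\ell(e\xi_i)$ for $e$ in a basis of $E^{d+\rho+1}$. These $e$ are linearly independent, so every $x\in\Ser^N$ arises from $\ell=[t^0]$ and suitable $\gamma_0,\xi$. Hence the relation holds on all of $Q\Ser^N$.
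\end{proof}

Next we measure the complexity of elements of $\B$. Given a finite set $X\subset\B$ containing $1$, let $\B_H$ be the span of the products of $H$ elements of $X$. Thus $\B_0=F$, and we put $\B_H=0$ for $H<0$.

\begin{lm}\label{filtration}
Let $Z$ be a finite set of nonempty strings. Every finite subset of $\B$ is contained in a finite set $X$ for which there are a finite $E\subset\A$ and a constant $c$ with the following properties, for all $g\in\B_H$.
\begin{enumerate}
\item[(a)] $\bar g\in E^H$, and $\partial_xg\in\B_{H+c}$ for every letter $x$.
\item[(b)] For $z\in Z$, there is a representation $g^z=\gamma_0+\sum_iY_i^z\gamma_i$ such that, whenever $\ell$ vanishes on $E^d$, the vector $y$ of Lemma~\ref{recurrence} has entries in $\B_{H+c-d}$.
\end{enumerate}
The set $X$ contains the letters and the $Y_i$.
\end{lm}
\begin{proof}
Call a subalgebra $\B'\subseteq\B$ \emph{stable} if all its elements $g$ satisfy
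\[
\partial_xg\in\B',\qquad \bar g\in\A,\qquad
g^z\in\A\B'+\sum_iY_i^z\A\B'
\]
for all letters $x$ and all nonempty $z$. The last condition implies $g^z_\varepsilon\in\A$. So, by~\eqref{product} and~\eqref{leibniz}, it suffices to check stability on generators.

Applied to $AA^{-1}=I$, the same two formulas show that the entries of $A^{-1}$ satisfy the conditions if they lie in $\B'$ and the entries of $A$ satisfy them. By~\eqref{quotient}, the letters, the $Y_i$ and the entries of $(I-M_2)^{-1}$ therefore generate a stable algebra. Adjoining an inverse preserves stability. Thus our finite set lies in a finite generating set $X$ of a stable algebra.

Let $E$ contain $1$, $t^{\pm1}$, the sets $E_z$, the series $\bar b$, and the elements of $\A$ used to express the $b^z$, for $b\in X$ and $z\in Z$. Part (a) follows from~\eqref{product}. For $g=b_1\cdots b_H$ with $b_j\in X$, formula~\eqref{leibniz} gives
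\[
g^z=\sum_j\bar b_1\cdots\bar b_{j-1}\Bigl(b_j^z\,b_{j+1}\cdots b_H+\sum_{z=z'z''}(b_j)^{z'}_\varepsilon\,\partial_{z''}(b_{j+1}\cdots b_H)\Bigr).
\]
So we can take $\gamma_i\in\sum_jE^j\B_{H+c-j}$. If $\ell$ vanishes on $E^d$, the summands with $j<d$ contribute nothing to $y$.
\end{proof}

From now on, $c$ denotes a constant that depends only on the grammar and these choices. We enlarge it when necessary.

\section{From a Language to Its Factors}

In general, a subexponential language may contain every string as a factor. We show that this cannot happen to the support of an algebraic series. The reason is that long runs of one letter in the leading string use up complexity.

Let $\chi(a)=1$ and $\chi(x)=0$ for $x\ne a$, and let $Z=\Sigma\setminus\{a\}$.

\begin{lm}\label{leading}
For a suitable $X$, the following holds. If $g\in\B_H$ is nonzero and $\lead(g)$ has $k$ letters other than $a$, then $|\lead(g)|\le c(H+k)$.
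\end{lm}
\begin{proof}
For each $x\in Z$, take $Q$ and $q$ from Lemma~\ref{recurrence} with $\D=\M_F$. Discard the entries $h_l$ with $q_l=0$, and split the remaining rows of $Q$ into $Q_h$ and $Q_y$. Lemma~\ref{division} for $Q_y$ gives $T,T',\pi$. Put $Q'=Q_h(I-TT')$. Then $qQ'=pQ_y(I-TT')=0$. Apply Lemma~\ref{division} to $Q'$ as well, with $\omega_l=\lead(q_l)$. Include in $X$ the entries of all these matrices over $\B$. Let $C$ be the constant for the set $E$ of Lemma~\ref{filtration}.

If $\lead(g)=a^n$, then $\bar g$ has order $n$, so $n\le CH$. Suppose that $\lead(g)=a^nxw$ with $x\ne a$, and put $d=\lceil n/C\rceil-1$. It suffices to find $g'\in\B_{H-d+O(1)}$ with $\lead(g')=w$; the lemma then follows by induction on $k$.

Put $g_i=[t^i]g^x=\partial_{a^ix}g$ and $\theta=x^{-1}ax>1$. We have $\lead(g_n)=w$, and $\lead(g_i)>\theta^{n-i}w$ for $i\ne n$. Choose $m$ that minimizes $\omega_m\theta^m$. By Lemma~\ref{orders}, some $\ell=[t^{n+m}]+\sum_{i<n+m}c_i[t^i]$ vanishes on $E^d$. The series $h_l=\ell(t^lg^x)$ satisfy
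\[
\lead(h_m)=w,\qquad \lead(h_l)>\theta^{l-m}w\quad(l\ne m).
\]
Hence $\omega_l\lead(h_l)>\omega_mw$ for $l\ne m$, and $\lead(qh)=\omega_mw$.

Take $y$ from Lemma~\ref{filtration}, with entries in $\B_{H+c-d}$. The vector $h^0=Q_hT\pi(y)$ differs from $h$ by an element of $Q'\Ser^N$. So they have the same remainder $h'$ modulo $Q'$. Computing it from $h^0$ shows that its entries lie in $\B_{H-d+O(1)}$. Computing it from $h$ shows that $\omega_l\lead(h'_l)\ge\omega_mw$ for all $l$. Since $qh'=qh$, equality holds for some $l$.

For this $l$, write $\lead(h'_l)=sv$ and $w=s'v$, with $v$ the longest common suffix. Then $s(s')^{-1}$ is the reduced form of $\omega_l^{-1}\omega_m$, so $s$ and $s'$ have bounded length. Take $g'=s'\,\partial_sh'_l$.
\end{proof}

To use this lemma, we isolate one string by logarithmically many positions. This device comes from identity testing for sparse noncommutative polynomials; see Arvind, Mukhopadhyay and Raja~\cite{arvind}.

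\begin{thm}\label{factors}
If $f$ is algebraic and $L=\supp f$ is subexponential, then every nonempty $z\in\Fac(L)$ occurs in a string of $L$ of length $O(|z|)$. Hence $\Fac(L)$ is subexponential.
\end{thm}
\begin{proof}
Let $\#$ be a new letter. The series $f'=\sum_{u,\ v\ne\varepsilon}f(uv)\,v\#u$ is algebraic. Indeed, $f'=\sum_{i,x}\alpha_{ix}xO_i$, where
\[
O_i=\delta_{i1}\#+\sum_{j,k}\bigl(\beta_{jik}Y_kO_j+\beta_{jki}O_jY_k\bigr).
\]
The series $g=\partial_zf'$ is nonzero. Suppose that its support has $s$ shortest strings, of length $n$. Then $z$ occurs in a string of $L$ of length $m=n+|z|-1$, and $s\le m\,|L\cap\Sigma^m|$.

While several of these $s$ strings remain, pick a position where they disagree and keep those with the rarest letter there. This singles out one string by prescribing at most $\log_2s$ letters.

Let $\sigma$ be the substitution $a\mapsto a$ and $x\mapsto a+x$ for $x\ne a$. The coefficient of $w$ in $\sigma(g)$ is the sum of $g(u)$ over the strings $u$ of the same length that agree with $w$ wherever $w$ has a letter other than $a$. The indicator of $u_i=a$ is $1$ minus the indicators of the other letters. So the isolated coefficient is a linear combination of coefficients of $\sigma(g)$ at strings with at most $\log_2s$ letters other than $a$. Therefore $\lead(\sigma(g))$ has length $n$ and at most $\log_2s$ such letters.

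The series $\sigma(g)$ is a linear combination of quotients of the fixed algebraic series $\sigma(f')$ by strings of length $|z|$. Lemma~\ref{leading}, for a grammar of $\sigma(f')$, gives $n=O(|z|+\log s)$. Since $\log s=o(m)$, we get $m=O(|z|)$.
\end{proof}

\section{The Rational Closure of Bounded Series}

We would like to ignore all series with bounded support. Linear algebra makes us ignore the larger algebra $\I$ instead. In this section we show that nothing is lost.

\begin{thm}\label{rational}
If $g\in\I$ and $\Fac(\supp g)$ is subexponential, then $\supp g$ is bounded.
\end{thm}
\begin{proof}
By the Kleene--Sch\"utzenberger theorem~\cite{salomaa}, $g=\lambda(\sum_nA^n)\mu$, where $\lambda$ and $\mu$ are over $F$, and the entries of the matrix $A$ have bounded supports and zero constant terms. Call the strings in these supports \emph{pieces}. Choose $P$ and $m>2P$ so that each piece has fewer than $m-2P$ occurrences of $P$-breaks.

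\emph{Step 1: shortening a part of a string.}
Mark position $j$ of a string if $j<2P$ or a $P$-break ends there. An occurrence of a piece contains fewer than $m$ marks. Cut the string after each mark into \emph{blocks}, numbered from $1$. Encode block $i$ by the commutative monomial $t_i^nt_{i,e}$. Here $n$ counts its unmarked positions, and $e$ consists of the $\min(j,2P)$ letters ending at its mark $j$. An unfinished last block has no factor $t_{i,e}$. The \emph{code} of a string is the product of these monomials. By Lemma~\ref{breaks}(a), a block is determined by its own monomial and the preceding one. In particular, distinct strings have distinct codes.

We claim that there is a constant $b$ with the following property. Let $i>2m$, and let $w\in\supp g$ have at least $i+2m+1$ marks. Then there is $w'\in\supp g$ whose code differs from that of $w$ only in blocks $i-m,\dots,i+2m$, and whose \emph{central} blocks $i,\dots,i+m-1$ have total length at most $b$.

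In $\sum_ug(u)\operatorname{code}(u)$, take the coefficient of the part of $\operatorname{code}(w)$ outside blocks $i-m,\dots,i+2m$. It is a nonzero power series $\Gamma$ in the variables of these blocks. Split each contributing product of pieces into three parts, the middle one consisting of the pieces that meet the central blocks. The middle part lies within blocks $i-m,\dots,i+2m$. At each of the two cuts, record the matrix index, the preceding $2P-1$ letters, and the number of preceding marks minus $i$.

There are finitely many possible records $\tau$. For a fixed record, the three parts vary independently, and their weights and codes multiply. Hence $\Gamma=\sum_\tau c_\tau\Gamma_\tau$, where the series $c_\tau$ involve no central variables, and the series $\Gamma_\tau$ of the middle parts do not depend on $i$ or $w$, up to renaming variables. Work over the fraction field of the power series in the noncentral variables. The $\Gamma_\tau$ span a fixed finite-dimensional space of series in the central variables. The orders of the nonzero elements of such a space are bounded, which proves the claim.

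This operation preserves the blocks before $i-m$ and after $i+2m+1$. The new central blocks form a string of length at most $b$ that has too many breaks to be a factor of a piece.

\emph{Step 2: a finite-dimensional representation.}
Suppose that $\supp g$ is not bounded. By Lemma~\ref{breaks}, for every $P'\ge P$, some $P'$-break $z'$ has arbitrarily many disjoint occurrences in strings of $\supp g$. Each occurrence contains a mark. Select widely separated occurrences and apply Step 1 between them. By the pigeonhole principle, there is one string $z$, not a factor of any piece, with this property: for infinitely many $P'$, strings of $\supp g$ contain arbitrarily long alternating sequences of disjoint occurrences of $z$ and $z'$.

The span $V$ of all $\partial_{uz}g$ is finite-dimensional. Indeed, the piece containing the last letter of $z$ begins inside $z$. So $V$ lies in the span of the entries of $(\partial_sA)(\sum_nA^n)\mu$, where $s$ ranges over the suffixes of $z$. The semigroup $\Sigma^*z$ acts on $V$ by quotients, and every string that acts by a nonzero map is in $\Fac(\supp g)$.

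Put this representation in block triangular form over the algebraic closure of $F$, with irreducible diagonal blocks. For infinitely many $P'$, there are arbitrarily long nonzero products of elements containing a $P'$-break. So some diagonal block $\psi$ is nonzero on an element containing a $P'$-break, for infinitely many $P'$.

\emph{Step 3: counting factors.}
By Burnside's theorem, the image of $\psi$ spans a full matrix algebra. Let $W\subset\Sigma^*z$ be a finite set whose image spans it. Whenever $\psi(u)$ and $\psi(v)$ are nonzero, so is $\psi(uwv)$ for some $w\in W$.

Choose $r$ such that $\psi(r)$ has nonzero trace. Choose $r'$ with $\psi(r')\ne0$ that contains a $P'$-break for some $P'\ge|r|$. For every $n$, some string $r^nwr'$ with $w\in W$ has a nonzero image, and it is not a prefix of $rrr\cdots$. Taking rapidly increasing values of $n$, we obtain $2|W|$ strings with nonzero images, none of which is a prefix of another.

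Any sequence of $k$ of these strings can be joined by elements of $W$ into a string with a nonzero image. At least $2^k$ sequences use the same connecting elements, and they give distinct strings of length $O(k)$. Thus $\Fac(\supp g)$ has exponential growth, a contradiction.
\end{proof}

An infinite union of bounded languages need not be bounded. Along a periodic path, however, the recurrence of Lemma~\ref{recurrence} makes the union bounded. An \emph{exit} from an infinite string $\zeta$ is a string $vx$, with $x\in\Sigma$, such that $v$ is a prefix of $\zeta$ and $vx$ is not.

\begin{lm}\label{exit}
Let $g$ be algebraic, let $\Fac(\supp g)$ be subexponential, and let $\zeta$ be periodic. If $\partial_{vx}g$ has bounded support for every exit $vx$ from $\zeta$, then $g$ has bounded support.
\end{lm}
\begin{proof}
Fix $x$. Let $g_n=\partial_{vx}g$ if there is an exit $vx$ with $|v|=n$, and $g_n=0$ otherwise. It suffices to show that $\bigcup_n\supp g_n$ is bounded. This union is the support of $G=\sum_nt^ng_n$, viewed as a series over the field $K=F((t))$. By Theorem~\ref{rational} over $K$, it is enough to prove that $G$ lies in the corresponding algebra $\I_K$.

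Take new letters $a$ and $\#$. The series $\tilde g=\sum_na^n\#g_n$ is a letter-to-letter transduction of $g$, so it is algebraic. With $\chi$ the indicator of $a$, we have $G=\tilde g^{\#}$. Apply Lemma~\ref{recurrence} to a grammar for $\tilde g$, with $\gamma_1=1$, all other $\gamma_i=0$, and $\ell=[t^n]$ for $n\in\mathbb Z$.

The resulting columns $(h,y)$ have entries in $\I$ and vanish for sufficiently negative $n$. By Lemma~\ref{inertia}(b), they have the form $Q_0\eta_n$, where $Q_0$ is one matrix over $\I$ with columns in $Q\Ser^N$. Multiplying by $t^n$ and summing, we get
\[
(G,tG,\dots,t^\rho G,\ \hat y)=Q_0\eta,
\]
where $\hat y$ is a vector over $K$. This is a linear system over $\I_K$ in the unknowns $G$ and $\eta$. It is solvable in series over $K$, so it has a solution $(G',\eta')$ over $\I_K$.

Lemma~\ref{recurrence}(b) for $\M_F\subset\M_K$ now gives $(\sum_lq_lt^l)(G-G')=0$ in $\M_K$. The first factor is nonzero, because $t$ is transcendental over $F$. Hence $G=G'$.
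\end{proof}

\section{Languages of Subexponential Growth}

\subsection{Main Result}

\begin{thm}\label{main}
Let $f$ be an algebraic series in noncommuting variables over any field. Then $\supp f$ is either bounded or of exponential growth.
\end{thm}

Assume that $L=\supp f$ is subexponential. By Theorem~\ref{factors}, so is $\Fac(L)$. A \emph{state} is an $F$-linear combination of left quotients of $f$. Call it \emph{dead} if its support is bounded, and \emph{live} otherwise. By Theorem~\ref{rational}, a state is dead exactly when it belongs to $\I$. Also, a state is dead exactly when its quotients by all letters are dead. We must show that $f$ is dead.

Let $\chi(x)=1$ for every letter. Take $\rho$ from Lemma~\ref{recurrence}, and let $Z=\Sigma^{4\rho}$. For each $z\in Z$, split its matrix $Q$ into the first row $Q_1$ and the remaining rows $Q_2$, and apply Lemma~\ref{division} to $Q_2$. Include the entries of all resulting rows $Q_1T$ in the set $X$ of Lemma~\ref{filtration}. This fixes $E$ and $C$.

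The \emph{height} $H(g)$ of a state is the least $H\ge0$ such that $g\in\B_H\I$, where $\B_H\I$ denotes the span of the products. Adding a dead state does not change the height. By~\eqref{product}, $\partial_x(\B_H\I)\subseteq\B_{H+c}\I$, so
\begin{equation}\label{letter}
H(\partial_xg)\le H(g)+c.
\end{equation}

\begin{lm}\label{gap}
Let $g$ be a state, let $z\in Z$, and let $\ell$ vanish on $E^d$, where $d\ge-1$. Consider the states $h_l=\ell(t^lg^z)$. If $h_1,\dots,h_{2\rho}$ are dead and $h_0$ is live, then $H(h_0)\le H(g)-d+O(1)$.
\end{lm}
\begin{proof}
Write $g=\sum_jb_j\iota_j$ with $b_j\in\B_H$, $\iota_j\in\I$ and $H=H(g)$. By~\eqref{leibniz}, $g^z$ differs from $G=\sum_jb_j^z\iota_j$ by an element of $\I[[t]]$. Replace $g^z$ by $G$; this changes each $h_l$ by an element of $\I$. By Lemma~\ref{filtration}, $G$ has a representation for which $y$ has entries in $\B_{H+c-d}\I$.

Suppose first that $d\le H+c+\rho$. Then $v=(h_1,\dots,h_\rho,y)$ has entries in $\B_{H+c+\rho-d}\I$. The columns $(h,y)$ and $QT\pi(v)$ both lie in $Q\Ser^N$ and agree outside the first entry. Since $q_0\ne0$, they agree there too. Thus $h_0=Q_1T\pi(v)$, and the bound follows from Lemma~\ref{division}(b).

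Suppose now that $d>H+c+\rho$. For $0\le k\le\rho$, the functional $\ell(t^k\,\cdot\,)$ vanishes on $E^{d-\rho}$, so its vector $y$ is zero. Taking $\D=\U$, we get
\[
\sum_{l=0}^{\rho}q_lh_{k+l}=0\qquad(0\le k\le\rho).
\]
So $h_{2\rho},\dots,h_1,h_0$ begins an infinite sequence over $\U$ that satisfies the recurrence $x_n=-q_0^{-1}\sum_{l\ge1}q_lx_{n-l}$.

Let $\U_0$ be the division subring generated by $\I$. Let $W_j$ be the right $\U_0$-space of solutions whose first $j$ terms lie in $\U_0$. Since $\dim W_\rho=\rho$, we have $W_j=W_{j+1}$ for some $j\le2\rho$. Shifting the sequences gives $W_{j+1}=W_{j+2}$, and so on. Hence $h_0\in\U_0$. By Lemma~\ref{inertia}(a), $h_0\in\I$. This case is therefore impossible.
\end{proof}

A string $u$ is \emph{forced} for a state $g$ if $\partial_vg$ is dead for every other string $v$ of the same length. Prefixes of a forced string are forced, and if $u'u''$ is forced for $g$, then $u''$ is forced for $\partial_{u'}g$. If $g$ is live and $u$ is forced, then $\partial_ug$ is live. Below, a \emph{break} means a $2\rho$-break.

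\begin{lm}\label{combination}
Let $u$ be forced for $g$, and put $g_i=\partial_{u[1..i]}g$. Let $\Omega$ be a nonempty set of positions of $u$ at which occurrences of the same break end. Then some combination $g'=\sum_{i\in\Omega}c_ig_i$, with not all $c_i$ zero, is dead or satisfies $H(g')\le H(g)+c-|\Omega|/c$.
\end{lm}
\begin{proof}
Let $z$ be the break. For $i\le|u|$, the coefficient $[t^{i-4\rho}]g^z$ is $g_i$ plus a dead state if $z$ ends at position $i$, and is dead otherwise. Two occurrences of $z$ are more than $2\rho$ positions apart. Take the largest $d\ge-1$ with $2Cd+1<|\Omega|$. By Lemma~\ref{orders}, some nonzero $\ell=\sum_{i\in\Omega}c_i[t^{i-4\rho}]$ vanishes on $E^d$. Now apply Lemma~\ref{gap}.
\end{proof}

This lemma lowers the height of a combination of quotients. We next extract a single quotient from the combination, at a smaller cost than what was gained.

\begin{lm}\label{descent}
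There are $n_0\ge1$ and $\delta>0$ with the following property. If a live state $g$ has a forced string of length $n_0$, then, for some nonempty $w$, the state $\partial_wg$ is live and $H(\partial_wg)\le H(g)-\delta|w|$.
\end{lm}
\begin{proof}
We choose sufficiently large constants $n_1$, $n_2$, $n_0$, in this order, and then a sufficiently small $\delta$. The constants $c$, $C$ and $\rho$ do not depend on them. Call a string \emph{rough} if each of its factors of length $n_1$ contains a break. We need two observations.

First, if a rough string $v$ is forced for a state $h$, then
\begin{equation}\label{rough}
H(\partial_vh)\le H(h)+c(n_1+1).
\end{equation}
Indeed, use Lemma~\ref{combination} with $|\Omega|=1$ up to the end of the last break, if there is one, and use~\eqref{letter} after it.

Second, suppose that a live state $h$ has a forced string of length $k$ that is a prefix of a periodic $\zeta$. By Lemma~\ref{exit}, there is an exit $vx$ with $\partial_{vx}h$ live. For a shortest such exit, $|v|\ge k$ and $v$ is forced.

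Let $u$ be the forced string of length $n_0$, and put $g_i=\partial_{u[1..i]}g$.

\emph{Case 1: $u$ is not rough.}
Take its leftmost factor of length $n_1$ without breaks. If this factor is a prefix, put $j=0$. Otherwise a break starts one position before it; let $j$ be the position where that break ends. Then $H(g_j)\le H(g)+c$. The next $n_1-4\rho$ letters are forced for $g_j$ and have a period $\le2\rho$. Extend them periodically, and take a shortest live exit $vx$.

Let $z$ be the last $4\rho$ letters of $vx$. This string violates the period, so it does not occur in $v$. Hence $[t^i]g_j^z$ is dead for $i<n=|vx|-4\rho$, while $[t^n]g_j^z$ is $\partial_{vx}g_j$ plus a dead state. Lemmata~\ref{orders} and~\ref{gap}, with $d=\lceil n/C\rceil-1$, give
\[
H(\partial_{vx}g_j)\le H(g)-|v|/C+O(1).
\]
Since $|v|\ge n_1-4\rho$, the height drops by at least $|v|/(2C)$ when $n_1$ is large. Take $w=u[1..j]\,vx$, whose length is at most $n_0+|v|+1$.

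\emph{Case 2: $u$ is rough, and the factors of length $n_0-n_2$ that follow positions $1,\dots,n_2$ are pairwise distinct.}
Some break ends at no fewer than $\lfloor n_2/n_1\rfloor/|Z|$ of the first $n_2$ positions. Lemma~\ref{combination} gives a state $g'=\sum_ic_ig_i$. Each term with $c_i\ne0$ has a forced continuation in $u$.

While several terms remain, take the quotient by the longest common prefix of their continuations, and then by the rarest of their next letters. At least one term stays live, and at least half of them die. By~\eqref{letter} and~\eqref{rough}, each round raises the height by at most $c(n_1+2)$.

After at most $\log_2n_2$ rounds, we have a nonzero multiple of some $g_j$, with $1\le j\le n_0$, plus a dead state. In particular, $g'$ was live. Therefore
\[
H(g_j)\le H(g)+c-\frac{\lfloor n_2/n_1\rfloor}{c|Z|}+c(n_1+2)\log_2n_2\le H(g)-1
\]
when $n_2$ is large. Take $w=u[1..j]$.

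\emph{Case 3: $u$ is rough, and two of those factors coincide.}
Then $u[n_2+1..n_0-n_2]$ has a period $P<n_2$ and is forced for $h=g_{n_2}$. Its periodic extension is rough when $n_0$ is large. Take a shortest live exit $vx$ for $h$, so that $|v|\ge n_0-2n_2$.

Some break ends at no fewer than $(|v|-n_1)/n_2$ positions of $v$, all congruent modulo $P$. Lemma~\ref{combination} gives $h'=\sum_ic_i\partial_{v[1..i]}h$. Let $j$ be the largest index with $c_j\ne0$, and put $s=v[j+1..|v|]$. The string $s$ is rough and forced for $h'$. For an index $i<j$ of the sum, $v[1..i]\,sx$ is a shorter exit, so it leads to a dead state. Thus $\partial_{sx}h'$ is $c_j\partial_{vx}h$ plus a dead state. In particular, $h'$ is live, and
\[
H(\partial_{vx}h)\le H(g)+c(n_2+n_1+3)-\frac{|v|-n_1}{cn_2}\le H(g)-\frac{|v|}{2cn_2}
\]
when $n_0$ is large. Take $w=u[1..n_2]\,vx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
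Put $\kappa=(cn_0+2)/\ln2$ and $\eta=\min(\delta/2,1/n_0)/\kappa$. For a live state $g$, define
\[
V(g)=\sum_{u:\ \partial_ug\text{ is live}}e^{-\eta|u|},\qquad
\Phi(g)=H(g)+\kappa\ln V(g).
\]
All strings in the sum belong to the subexponential language $\Fac(L)$, so it converges. It includes $u=\varepsilon$, so $\Phi(g)\ge0$.

If $g$ has a forced string of length $n_0$, take $w$ from Lemma~\ref{descent}. Since $V(\partial_wg)\le e^{\eta|w|}V(g)$, we have $\Phi(\partial_wg)\le\Phi(g)-\delta/2$.

Otherwise, two distinct strings $w,w'$ of length $n_0$ lead to live states, and
\[
V(\partial_wg)+V(\partial_{w'}g)\le e^{\eta n_0}V(g).
\]
Say that the first summand is the smaller one. By~\eqref{letter},
\[
\Phi(\partial_wg)\le\Phi(g)+cn_0+\kappa\eta n_0-\kappa\ln2\le\Phi(g)-1.
\]
So every live state leads to a live state on which $\Phi$ is smaller by a fixed positive amount. As $\Phi\ge0$, there are no live states. In particular, $\supp f$ is bounded.
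\end{proof}

\subsection{Using Theorem~\ref{main}}

Taking $F=\mathbb F_2$ and applying Theorem~\ref{makarov}, we get the promised extension.

\begin{thm}\label{extended}
Let $L\subseteq\Sigma^*$ be a subexponential language described by a GF(2)-grammar. Then $L\subseteq w_1^*\cdots w_k^*$ for some nonempty strings $w_i$, and~\eqref{condition} holds. In particular, $L$ has polynomial growth.
\end{thm}

The conclusion implies the assumption on growth, so no weaker assumption is possible. The finer condition of Makarov and Movsin~\cite[Theorem 2.1]{movsin} carries over in the same way.

\begin{cor}
The set of prefixes of an infinite string is described by a GF(2)-grammar if and only if the string is ultimately periodic.
\end{cor}
\begin{proof}
If there is such a grammar, the set is bounded. By Lemma~\ref{breaks}, the string has finitely many $P$-breaks for some $P$, so it is ultimately periodic. Conversely, the prefixes of an ultimately periodic string form a regular language.
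\end{proof}

For unambiguous grammars, the complements of such sets were studied by Autebert, Flajolet and Gabarr\'o~\cite{autebert}.

\begin{ex}
The prefixes of the Thue--Morse word $abbabaab\cdots$ have no GF(2)-grammar. This word is cube-free, so the language meets every bounded language in a finite set, and Theorem~\ref{makarov} gives no information. Counting letters does not help either. The commutative image of the language is $(1+a)/(1+ab)+(a+b)\sum_n\tau_n(ab)^n$, where $\tau_n$ is the parity of the binary digit sum of $n$, and this series is algebraic over $\mathbb F_2(a,b)$.
\end{ex}

Other fields give information about comparing grammars.

\begin{cor}
For two ordinary grammars in Chomsky normal form, the strings on which their numbers of parse trees differ form a language that is either bounded or of exponential growth. The same holds if the numbers are compared modulo a prime.
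\end{cor}
\begin{proof}
Apply Theorem~\ref{main} to the difference of the two series, over $\mathbb Q$ or $\mathbb F_p$.
\end{proof}

\section{Conclusion}

Cancellation lets GF(2)-grammars describe many bounded languages that are not context-free. We have shown that it produces no unbounded languages of subexponential growth. Thus the theory of bounded languages from~\cite{makarov,movsin} covers the whole subexponential range.

\paragraph{Future research}
Our theorem gives exponentially many strings for infinitely many lengths. We do not know whether an unbounded language with a GF(2)-grammar must have $2^{\Omega(n)}$ strings of length at most $n$ for all large $n$. Also, the proof does not decide which side of the dichotomy a given grammar is on. As observed in~\cite{makarov}, a test for boundedness would solve the emptiness problem for GF(2)-grammars, and hence the equivalence problem for unambiguous grammars.

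\begin{thebibliography}{99}

\bibitem{arvind} V. Arvind, P. Mukhopadhyay, S. Raja, ``Randomized polynomial time identity testing for noncommutative circuits'', arXiv:1606.00596.

\bibitem{autebert} J.-M. Autebert, P. Flajolet, J. Gabarr\'o, ``Prefixes of infinite words and ambiguous context-free languages'', \emph{Information Processing Letters}, 25 (1987), 211--216.

\bibitem{gf2} E. Bakinova, A. Basharin, I. Batmanov, K. Lyubort, A. Okhotin, E. Sazhneva, ``Formal languages over GF(2)'', \emph{LATA 2018}, LNCS 10792.

\bibitem{bridson} M. R. Bridson, R. H. Gilman, ``Context-free languages of sub-exponential growth'', \emph{Journal of Computer and System Sciences}, 64 (2002), 308--310.

\bibitem{cohn} P. M. Cohn, \emph{Free Ideal Rings and Localization in General Rings}, Cambridge University Press, 2006.

\bibitem{finewilf} N. J. Fine, H. S. Wilf, ``Uniqueness theorems for periodic functions'', \emph{Proceedings of the AMS}, 16 (1965), 109--114.

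\bibitem{incitti} R. Incitti, ``The growth function of context-free languages'', \emph{Theoretical Computer Science}, 255 (2001), 601--605.

\bibitem{koechlin} F. Koechlin, ``New analytic techniques for proving the inherent ambiguity of context-free languages'', \emph{FSTTCS 2022}, LIPIcs 250, 41:1--41:22.

\bibitem{makarov} V. Makarov, ``Bounded languages described by GF(2)-grammars'', \emph{DLT 2021}, LNCS 12811, 279--290; full version arXiv:1912.13401.

\bibitem{movsin} V. Makarov, M. Movsin, ``Finer characterization of bounded languages described by GF(2)-grammars'', arXiv:2312.06609.

\bibitem{expressive} V. Makarov, A. Okhotin, ``On the expressive power of GF(2)-grammars'', \emph{SOFSEM 2019}, LNCS 11376, 310--323.

\bibitem{neumann} B. H. Neumann, ``On ordered division rings'', \emph{Transactions of the AMS}, 66 (1949), 202--252.

\bibitem{salomaa} A. Salomaa, M. Soittola, \emph{Automata-Theoretic Aspects of Formal Power Series}, Springer, 1978.

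\bibitem{trofimov} V. I. Trofimov, ``Growth functions of some classes of languages'', \emph{Cybernetics}, 17 (1981).

\end{thebibliography}

\end{document}
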